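\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\KMW}{\mathbf K^{MW}}
\newcommand{\KM}{\mathbf K^{M}}
\newcommand{\GW}{\mathbf{GW}}
\DeclareMathOperator{\Lp}{L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{para}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}

\title{Covering algebras of the second kind:\\ the range of Kac's theorem}
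\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A theorem of V.~Kac [K, Chapter 8] says that the loop algebra $\Lp(\g,\sigma)$ of a finite dimensional simple complex Lie algebra $\g$ is determined by the outer part of the finite order automorphism $\sigma$. It leads to a finite list of the automorphisms of each order, and hence of the real forms of $\g$. In [ABP1], B.~Allison, S.~Berman and A.~Pianzola asked what becomes of this picture when $\g$ is replaced by an extended affine Lie algebra (EALA) of higher nullity. Their work led them to the \emph{iterated loop algebras}, obtained from $\g$ by applying the loop construction several times [ABP2, ABP3, ABP4].

These algebras are of two kinds. For the first kind, the centroid is a Laurent polynomial ring $R_n=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$, and there is a well developed theory. The two-step algebras are classified in [ABP4], torsors over $R_n$ are described in [CGP], and the isotropic algebras are multiloop algebras by [St]. The second kind arises when an automorphism moves the isotropic roots. It was discovered in [ABP3] and lies outside the classification in [ABP4]. Automorphisms and real forms of both kinds are understood in nullity one [HG], but we know of no classification that covers the second kind in arbitrary nullity.

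This paper treats algebras of the second kind, with any number of steps, under the hypothesis that they are split over the fraction field of the centroid. The number that governs them is not the nullity. It is the \emph{defect} $r$, the dimension of the centroid minus the rank of its group of units modulo scalars. There are three results.

\medskip\noindent
1. \emph{Small defect.} Split algebras are classified by two Chern classes if $r\le2$ and $\g$ is not symplectic, and by a class in $K_0$ if $\g=\sll_N$ and $r<N$. In these cases Kac's theorem holds up to an ambiguity bounded in terms of $r$ alone.

\medskip\noindent
2. \emph{Involutions and Boolean functions.} For $\g=\spp_{2\ell}$, including $\sll_2$, we classify the split involutions of $\g\otimes R_{b+3}$ over one particular involution of the centroid, with $r=2$. Apart from at most two classes, they correspond to the subsets of $\F_2^{\,b}$ up to affine equivalence. The involutions attached to subsets are all conjugate by holomorphic inner automorphisms, yet inequivalent subsets give non-isomorphic loop algebras. Thus a single outer part can carry a doubly exponential number of loop algebras. The same combinatorial problem occurs among the automorphisms of a fixed order for every simple $\g$.

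\medskip\noindent
3. \emph{Real forms.} For $\ell\ge2$, the elements of odd order in the homotopy group $\pi_{n-1}(S^{2\ell-1})$, taken up to sign, give pairwise non-isomorphic real forms of $\sll_{2\ell}\otimes R_n$. A list of the real forms of toroidal Lie algebras would therefore contain all the odd torsion in the homotopy groups of odd spheres.

\medskip
Algebras that are not split are not classified here.

\section*{\S1 Introduction: Basics on loop algebras and an outline of results}

We work over $\C$, except in Example 5.3. The letter $\g$ always denotes a finite dimensional simple Lie algebra. Central elements and derivations are left out throughout. Thus $\g\otimes R_n$ is the centreless core of the toroidal EALA of [ABP1, Example 4.1], and the loop algebra stands for the affinization, as in [ABP1, 3.60].

\begin{para}{Definition 1.1}
Let $\sigma$ be an automorphism of a Lie algebra $\cL$ with $\sigma^m=1$, and let $\cL_{\bar\jmath}$ be its eigenspace for $e^{2\pi ij/m}$. The \emph{loop algebra} is
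$\Lp(\cL,\sigma)=\bigoplus_{j\in\Z}\cL_{\bar\jmath}\otimes y^j\subset\cL\otimes\C[y^{\pm1}]$.
An \emph{$n$-step loop algebra} of $\g$ is the result of $n$ such constructions, starting from $\g$.
\end{para}

\begin{para}{Definition 1.2}
Let $X=\Spec A$ be a smooth connected affine variety. A \emph{form of $\g$ over $X$} is a Lie algebra $\cL$ over $A$ that is \'etale locally isomorphic to $\g\otimes A$. It is \emph{split} if $\cL\otimes_A\C(X)\cong\g\otimes\C(X)$ over $\C(X)$. The \emph{defect} of $X$, or of $\cL$, is
\[ r=\dim X-\operatorname{rank}(A^\times/\C^\times). \]
\end{para}

By descent, the centroid of a form is $A$. Hence an isomorphism of complex Lie algebras between two forms over $X$ is semilinear with respect to an automorphism of $X$. A form of $\sll_2$ is split exactly when it has a nonzero ad-nilpotent element.

Our tool is the $\A^1$-homotopy theory of [MV], applied by the method of Morel [Mo] and Asok and Fasel [AF1]. We list the facts to be used. Varieties are smooth, cohomology is Nisnevich cohomology unless marked otherwise, and $[\ ,\ ]$ denotes $\A^1$-homotopy classes. The letter $M$ denotes a strictly $\A^1$-invariant sheaf, and $M_{-c}$ its $c$-th contraction.

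\smallskip
\textbf{H1.} Let $X$ be affine and $G$ split reductive. A generically trivial $G$-torsor on $X$ is Zariski locally trivial [CO]. The set $H^1(X,G)$ of such torsors is $[X,BG]$, and every class in $[X,\A^k\setminus0]$ is represented by a morphism [AHW, Theorem 1 and Corollary 4.2.6].

\textbf{H2.} The homotopy sheaves $\pi_i$, $i\ge2$, are strictly $\A^1$-invariant. Consider a fibration with simply connected fibre $\Phi$ over a connected base whose $\pi_1$ is a split torus $D$. The successive obstructions to lifting a map from a variety $U$ lie in $H^{i+1}(U,\pi_i\Phi(\lambda))$, and the choices at each stage are parametrized by a quotient of $H^i(U,\pi_i\Phi(\lambda))$. Here the twist is by the $D$-torsor $\lambda$ defined by the map. See [Mo, Appendix B] and [AF1, \S6].

\textbf{H3.} One has $H^i(Y\times\Gm,M)=H^i(Y,M)\oplus H^i(Y,M_{-1})$. If $W\subset U$ is smooth and closed of codimension $c$, with trivialized normal bundle, then $H^i_W(U,M)=H^{i-c}(W,M_{-c})$. For any closed $W$, the groups $H^*_W(U,M)$ are computed, naturally in $M$, by a complex whose term of degree $c$ is the sum of the groups $M_{-c}(\kappa(x))$ over the points $x\in W$ of codimension $c$ in $U$. Moreover $(\pi_i\Phi)_{-c}(\kappa)$ is the group of pointed classes $S^i\wedge\Gm^{\wedge c}\to\Phi$ over $\kappa$. See [Mo, Chapters 5 and 6].

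\textbf{H4.} A split simply connected simple group is $\A^1$-connected. Its $\pi_1$ is the Milnor--Witt sheaf $\KMW_2$ for $Sp_{2\ell}$, $\ell\ge1$, and the Milnor sheaf $\KM_2$ otherwise. The standard inclusion $SL_2\subset Sp_{2\ell}$ is an isomorphism on $\pi_1$ [MS]. The space $\A^k\setminus0$ is $(k-2)$-connected and is the fibre of $BGL_{k-1}\to BGL_k$. For $k\ge3$ its pointed self-maps over a field $\kappa$ form the Grothendieck--Witt ring $GW(\kappa)$ [Mo].

\textbf{H5.} One has $H^i(X,\KM_i)=\CH^i(X)$, $(\KMW_i)_{-1}=\KMW_{i-1}$ and $\KMW_0=\GW$. The sheaf of homomorphisms $\KMW_2\to M$ is $M_{-2}$ [Mo, Chapter 3]. Homotopy invariance and the purity statement in H3 also hold for $\KMW_i$ twisted by a line bundle [F1].

\smallskip
In Section 2 we identify the spectrum of the centroid with a free quotient of a torus. In Section 3 we show that this variety has no cohomology above degree $r$, and deduce the first result (Theorem 3.5). Section 4 contains the second (Theorem 4.10). Section 5 gives three examples. The first two show both sides of the threshold $r=N$ in type $A$, and the last proves the result on real forms (Theorem 5.5).

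\section*{\S2 The centroid of an iterated loop algebra}

\begin{stmt}{Lemma 2.1}
An $n$-step loop algebra of $\g$ is a form of $\g$ over $X=T/F$, where $T$ is an $n$-dimensional torus and $F$ is a finite group acting freely on the variety $T$ and faithfully on its character lattice.
\end{stmt}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial (compare [ABP3]). Let $\cL$ be a form over $X=T/F$ and let $\sigma^m=1$. The automorphism $\sigma\otimes(y\mapsto e^{-2\pi i/m}y)$ of $\cL\otimes\C[y^{\pm1}]$ covers a free action of $\Z/m$ on $X\times\Gm$. By Galois descent its fixed algebra $\Lp(\cL,\sigma)$ is a form over $X'=(X\times\Gm)/(\Z/m)$. The Galois closure of $T\times\Gm\to X'$ is a connected finite \'etale cover of a torus, so it is a torus. Every automorphism of this variety is a group automorphism followed by a translation. After dividing by the translations in the Galois group, the action on characters is faithful.
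\end{proof}

\begin{para}{Definition 2.2}
Let $G'$ be the simply connected group of $\g$. Embed its centre $\mu$ in a torus $C$ of dimension at most $2$, and put $G=(G'\times C)/\mu$ and $D=G/G'$. For $\sll_N$ we take $G=GL_N$, and for $\spp_{2\ell}$ we take $G=GSp_{2\ell}$.
\end{para}

\begin{stmt}{Lemma 2.3}
The split forms of $\g$ over $X$ are the twists of $\g\otimes A$ by elements of $H^1(X,G)$. Two of them are isomorphic complex Lie algebras if and only if their classes in $H^1_{\text{\'et}}(X,\Aut\g)$ lie in the same $\Aut(X)$-orbit.
\end{stmt}

\begin{proof}
The second statement is the semilinearity noted in Section 1. For the first, a split form gives a generically trivial $\Aut(\g)$-torsor. Its quotient by the adjoint group is finite \'etale over the normal variety $X$, so a generic section of this quotient extends to $X$. This gives a generically trivial torsor under $G/C$. It lifts to $G$, since $H^2_{\text{\'et}}(X,\Gm)$ embeds in the Brauer group of $\C(X)$. The lift is generically trivial by Hilbert's Theorem 90 for $C$, and H1 applies. The converse is clear.
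\end{proof}

\begin{para}{Remark 2.4}
The split forms of $\sll_N$ are thus the algebras $\sll(P)$, with $P$ projective of rank $N$. Two of them are isomorphic if and only if the modules are related by an automorphism of $X$, tensoring with a line bundle, and possibly duality. Two $Sp_{2\ell}$-torsors give $A$-isomorphic forms if and only if they differ by an element of $H^1_{\text{\'et}}(X,\mu_2)$.
\end{para}

\section*{\S3 Classification in small defect}

\begin{para}{Basic Assumption 3.1}
In this section $X=T/F$ is as in Lemma 2.1, with dimension $n$ and defect $r$, and $\Lambda$ is the character lattice of $T$.
\end{para}

Taking norms shows that $A^\times/\C^\times$ has finite index in $\Lambda^F$. Hence the largest subtorus $S\subset T$ fixed by the linear parts of the elements of $F$ has dimension $n-r$. Translation by $S$ commutes with $F$, so $S$ acts on $X$ with finite stabilizers. All orbits have the same dimension and are therefore closed. Consequently $X\to\Spec A^S$ is a geometric quotient, and every $S$-stable open set is a union of sets $X_f$ with $f\in A^S$.

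\begin{stmt}{Lemma 3.2}
Let $U\subset X$ be open and let $W\subset U$ be closed and nonempty, both $S$-stable. Let $\lambda$ be a torsor on $U$ under a split torus. There is $f\in A^S$ with $X_f\subset U$ such that
\[ W\cap X_f\cong Y\times\Gm^{\,n-r} \]
for a nonempty smooth connected $Y$, and such that $\lambda$ and the normal bundle are trivial on $W\cap X_f$.
\end{stmt}

\begin{proof}
The components of $W$ and their singular loci are $S$-stable. So we may shrink $U$ to some $X_f$ in which $W$ is nonempty, smooth and irreducible. The generic fibre of $W\to W/S$ is a torsor under a split torus of dimension $n-r$. It is therefore $\Gm^{\,n-r}$ over the function field of $W/S$. Vector bundles on it are free [Sw]. The isomorphism and the trivializations spread out over a principal open subset $Y$ of $W/S$.
\end{proof}

\begin{stmt}{Proposition 3.3}
Let $U\subset X$ be an $S$-stable open set. Let a split torus act on $M$, and let $\lambda$ be a torsor on $U$ under this torus. Then $H^i(U,M(\lambda))=0$ for $i>r$.
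\end{stmt}

\begin{proof}
We show by noetherian induction that $H^i_W(U,M(\lambda))=0$ for $i>r$ and all $S$-stable closed $W\subset U$. Choose $f$ as in Lemma 3.2, and let $c$ be the codimension of $W_f=W\cap X_f$. Then $\dim Y=r-c$. Since $X_f$ is affine, a trivialization of $\lambda$ on $W_f$ extends to a neighbourhood of $W_f$. By excision and H3,
\[ H^i_{W_f}(X_f,M(\lambda))\cong H^{i-c}(Y\times\Gm^{\,n-r},M_{-c}). \]
The right side is a sum of groups $H^{i-c}(Y,M_{-c-j})$, which vanish when $i-c>\dim Y$, that is, when $i>r$. The exact sequence
\[ H^i_{W\setminus W_f}(U,M(\lambda))\to H^i_W(U,M(\lambda))\to H^i_{W_f}(X_f,M(\lambda)) \]
completes the induction.
\end{proof}

Let $\widetilde K_0(X)$ be the ideal of classes of rank zero in $K_0(X)$.

\begin{stmt}{Lemma 3.4}
The groups $\widetilde K_0(X)$, $\Pic(X)$ and $\CH^2(X)$ are finite, of order bounded in terms of $r$ only.
\end{stmt}

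\begin{proof}
The last two groups are the first two graded pieces of $\widetilde K_0(X)$ for the filtration by codimension of support. So it is enough to treat $\widetilde K_0(X)$.

Let $\Lambda'$ be the character lattice of $T'=T/S$. It has rank $r$, and $F$ acts faithfully on it. By the Jordan--Zassenhaus theorem there are, for given $r$, only finitely many possibilities for $F$ and for $\Gamma=\Lambda'\rtimes F$. The $S$-torsor $T\to T'$ is open in a sum of $F$-equivariant line bundles. Hence $K_0^F(T')\to K_0^F(T)=K_0(X)$ is onto [T]. Now $K_0^F(T')$ is the Grothendieck group of $\C[T']\rtimes F$, which is a twisted group algebra of $\Gamma$. By Moody's induction theorem [Md], it is generated by modules induced from finite subgroups of $\Gamma$. These subgroups form finitely many conjugacy classes, and each contributes at most $|F|$ simple modules. This bounds the number of generators.

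It remains to bound the exponent. By Proposition 3.3 and H5, $\CH^i(X)=0$ for $i>r$. So the filtration vanishes in degree $r+1$, and $\widetilde K_0(X)^{r+1}=0$. Let $p:T\to X$ be the covering and write $[p_*\mathcal O_T]=|F|+\nu$ with $\nu\in\widetilde K_0(X)$. If $x\in\widetilde K_0(X)$ then $p^*x=0$, so $|F|x=-\nu x$ by the projection formula. Hence $|F|^rx=(-\nu)^rx=0$.
\end{proof}

\begin{stmt}{Theorem 3.5}
Let $X=T/F$ have defect $r$, for instance the spectrum of the centroid of an iterated loop algebra. The torsors that define the split forms of $\g$ over $X$ are classified as follows.
\begin{itemize}
\item[(i)] If $r\le2$ and $\g$ is not symplectic, then $H^1(X,G)\cong H^1(X,D)\times\CH^2(X)$. If $r\le1$, then $H^1(X,G)\cong H^1(X,D)$ for every $\g$.
\item[(ii)] If $\g=\sll_N$ and $r<N$, then $P\mapsto[P]-N$ is a bijection $H^1(X,GL_N)\cong\widetilde K_0(X)$.
\item[(iii)] If $r\le2$, there is a natural bijection $\iota:H^1(X,Sp_{2\ell})\cong H^2(X,\KMW_2)$.
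\end{itemize}
In cases \textup{(i)} and \textup{(ii)}, the number of split forms of $\g$ over $X$ is bounded in terms of $r$ only.
\end{stmt}

\begin{proof}
(i) The map from a maximal torus of $G$ onto $D$ has connected kernel, so it splits and $G=G'\rtimes D$. By H4, $\pi_1BG=D$ and $\pi_2BG=\pi_1G'$. By H1, H2 and Proposition 3.3, we may replace $BG$ by its second Postnikov stage if $r\le2$, and by $BD$ if $r\le1$. Suppose that $\g$ is not symplectic. The sheaf of endomorphisms of $\KM_2$ is $\Z$ by H5, so $D$ acts trivially on $\pi_2BG$. The second stage is then a principal fibration over $BD$. It has a section, so it is $BD\times K(\KM_2,2)$.

(ii) For $j\ge N$, the fibre $\A^{j+1}\setminus0$ of $BGL_j\to BGL_{j+1}$ has homotopy only in degrees $i\ge j>r$. All the groups in H2 vanish, so adding a trivial line bundle is a bijection $H^1(X,GL_j)\to H^1(X,GL_{j+1})$. The direct limit of these sets is $\widetilde K_0(X)$.

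(iii) The second Postnikov stage of $BSp_{2\ell}$ is $K(\KMW_2,2)$, and we argue as in (i).

The last assertion follows from Lemmas 2.3 and 3.4, since $\dim D\le2$.
\end{proof}

Part (ii) is an analogue of the splitting and cancellation theorems of [BLR] and [L] for Laurent extensions of a ring of dimension $r$.

\begin{stmt}{Corollary 3.6}
Let $\varphi$ be a finite order automorphism of $R_n$, and let $r$ be the rank of $\varphi-1$ on $R_n^\times/\C^\times$. Suppose that $\g$ and $r$ are as in Theorem 3.5 \textup{(i)} or \textup{(ii)}. As $\sigma$ runs over the finite order automorphisms of $\g\otimes R_n$ that induce $\varphi$ on the centroid, the split algebras $\Lp(\g\otimes R_n,\sigma)$ fall into a number of isomorphism classes bounded in terms of $r$ only.
\end{stmt}

\begin{proof}
They are all forms over the spectrum of the loop algebra $\Lp(R_n,\varphi)$, which has defect $r$.
\end{proof}

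\section*{\S4 Involutions from Boolean functions}

No bound was claimed in Theorem 3.5(iii). We now work out this case completely for one family of centroids.

\begin{para}{Basic Assumption 4.1}
Fix $b\ge0$. For $a\ge0$ let
\[ R=\C[s^{\pm1},t_1^{\pm1},\dots,t_a^{\pm1},u_1^{\pm1},\dots,u_b^{\pm1}],\qquad
\varphi(s)=-s,\quad\varphi(t_i)=t_i^{-1},\quad\varphi(u_j)=u_j. \]
Put $T_a=\Spec R$, $A=R^\varphi$, $X_a=\Spec A$ and $v=s^2$.
\end{para}

The action of $\varphi$ is free, and $X_a$ has defect $a$. The variety $B=X_0$ is the torus with coordinates $v,u_1,\dots,u_b$, and $X_a$ has the same units as $B$. Let $Z\subset X_a$ be the copy of $B$ given by $t_1=\dots=t_a=1$. Let $V$ be the image of $A^\times$ in $R^\times/R^{\times2}$. It has basis $u_1,\dots,u_b$, so $V=\F_2^{\,b}$. We identify subsets of $V$ with elements of the group algebra $\F_2[V]$.

For $a\ge1$ the function $z=s(t_a+1)/(t_a-1)$ is $\varphi$-invariant, and $t_a=(z+s)/(z-s)$. Therefore
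\[ X_a=(\PP^1\times X_{a-1})\setminus\{z^2=v\},\qquad\{z^2=v\}\cong T_{a-1}. \tag{4.2} \]
The divisors $t_a=1$ and $t_a=-1$ are $z=\infty$ and $z=0$.

\begin{stmt}{Lemma 4.3}
Let $a\ge1$.
\begin{itemize}
\item[(i)] Every automorphism of $X_a$ lifts to an automorphism of $T_a$ that commutes with $\varphi$ and sends each $t_i$ to $\pm$ a monomial in $t_1,\dots,t_a$.
\item[(ii)] $\Pic(X_a)=\F_2^{\,a}$, and $\Aut(X_a)$ induces all of $GL_a(\F_2)$ on it.
\item[(iii)] For every line bundle $\cN$ on $X_a$, the bundle $\cN\oplus\cN$ is free.
\end{itemize}
\end{stmt}

\begin{proof}
(i) The subgroup $\pi_1(T_a(\C))$ of $\pi_1(X_a(\C))$ consists of the elements with finitely many conjugates. It is thus characteristic, and automorphisms lift. A lift normalizes $\{1,\varphi\}$, so it commutes with $\varphi$. It sends $t_i$ to a unit $x$ with $x\varphi(x)=1$, and these units are the signed monomials in the $t_i$.

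(ii) Since $\Pic(T_a)=0$, we have $\Pic(X_a)=H^1(\langle\varphi\rangle,R^\times)$. The cocycles were just found. The coboundaries are generated by $-1=\varphi(s)/s$ and the $t_i^2$. Monomial substitutions in the $t_i$ give all of $GL_a(\F_2)$.

(iii) Since $R=A\oplus As$, we have $\cN\oplus\cN\cong\cN\otimes_AR\cong R\cong A^2$.
\end{proof}

We use the usual notation $[x]$, $\eta$ and $\langle x\rangle=1+\eta[x]$ of Milnor--Witt $K$-theory. As $-1$ is a square, $\langle-1\rangle=1$, the hyperbolic plane is $2$, and $2\langle x\rangle=2$. By H3 and H5, the ring $\GW(B)$ is additively generated by the $\langle x\rangle$ with $x\in A^\times$, and its Witt ring quotient $\GW(B)/2$ is $\F_2[A^\times/A^{\times2}]$. The corresponding statements hold for $T_0$.

\begin{stmt}{Lemma 4.4}
For $a\ge1$, push-forward from $Z$ induces an isomorphism
\[ \F_2[V]=\GW(B)/(2,\langle v\rangle-1)\cong H^a(X_a,\KMW_a). \]
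\end{stmt}

\begin{proof}
Let $U_a=X_a\setminus\{z=\infty\}=(\A^1\times X_{a-1})\setminus T_{a-1}$. Localization gives exact sequences
\[ H^j(X_{a-1},M)\to H^j(U_a,M)\to H^j(T_{a-1},M_{-1}), \tag{4.5} \]
\[ H^{a-1}(U_a,M)\xrightarrow{\ \partial\ }H^{a-1}(X_{a-1},M_{-1})\to H^a(X_a,M)\to H^a(U_a,M). \tag{4.6} \]
The last term of 4.5 vanishes for $j\ge1$. Hence $H^a(U_a,M)=0$ by Proposition 3.3 for $X_{a-1}$. If $a\ge2$, every class in $H^{a-1}(U_a,M)$ comes from $X_{a-1}$ and so extends to $X_a$. Then $\partial=0$, and the middle map in 4.6 is an isomorphism. It remains to compute, for $a=1$, the cokernel of $\partial:\KMW_1(U_1)\to\GW(B)$.

Consider
\[ e_1=[z^2-v],\qquad e_2=\langle z\rangle[z^2-v]-(\langle v\rangle-1)[z]. \]
At $z=0$ the first term of $e_2$ has residue $\eta[-v]=\langle v\rangle-1$, which the second term cancels. So $e_1,e_2\in\KMW_1(U_1)$. Their residues along $T_0$ are $1$ and $\langle s\rangle$, and these generate $\GW(T_0)$ over $\GW(B)$. By 4.5 with $j=0$, the $\GW(B)$-module $\KMW_1(U_1)$ is generated by $e_1$, $e_2$ and $\KMW_1(B)$. The map $\partial$ vanishes on $\KMW_1(B)$. With $w=1/z$ we have $[z]=-[w]$ and $[z^2-v]=-2[w]+[1-vw^2]$. Therefore
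\[ \partial e_1=-2,\qquad\partial e_2=-2+\langle v\rangle-1, \]
which gives the stated cokernel.
\end{proof}

\begin{stmt}{Lemma 4.7}
Let $\cN$ be the line bundle of the divisor $t_1=1$. Then $H^2(X_2,\KMW_2(\cN))$ has at most two elements.
\end{stmt}

\begin{proof}
The bundle $\cN$ comes from $X_1$. The twisted versions of 4.5 and 4.6 identify our group with $H^1(X_1,\KMW_1(\cN))$. On $U_1$ the bundle is trivialized by a section with a simple zero at $z=\infty$. So this group is the cokernel of $x\mapsto\partial(\langle w\rangle x)$ on $\KMW_1(U_1)$. That map sends $e_1$ to $-2$, and it sends $[x]$ to $\langle x\rangle-1$ for every $x\in A^\times$.
\end{proof}

\begin{stmt}{Lemma 4.8}
For $a\ge1$, the group $\Aut(X_a)$ acts on $H^a(X_a,\KMW_a)=\F_2[V]$ by affine transformations of $V$. Every element of $GL(V)$ occurs.
\end{stmt}

\begin{proof}
By Lemma 4.3(i), an automorphism $\psi$ acts linearly on $V$, and $\psi^*$ is semilinear over $\F_2[V]$. So we need only show that $\psi^*$ sends the class $1$ of $Z$ to an element of $V$. By the same lemma, $\psi^{-1}(Z)$ is one of the subvarieties $t_1=\pm1,\dots,t_a=\pm1$. The points $0$ and $\infty$ have the same class in $\PP^1$. By 4.2, each of these subvarieties therefore has the class of $Z$, for a suitable trivialization of the determinant of its normal bundle. Changing the trivialization multiplies the class by $\langle x\rangle$ with $x\in A^\times$, that is, by an element of $V$. Finally, monomial substitutions in the $u_j$ give all of $GL(V)$.
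\end{proof}

For the rest of the section $a=2$ and $X=X_2$. By Theorem 3.5(iii) and Lemma 4.4, the $Sp_{2\ell}$-torsors on $X$ correspond bijectively to the subsets $\Sigma\subset V$. Let $E_\Sigma$ be the torsor of $\Sigma$.

\begin{stmt}{Lemma 4.9}
The group $H^1_{\text{\'et}}(X,\mu_2)$ acts on the torsors $E_\Sigma$ by translating $\Sigma$. Every translation occurs.
\end{stmt}

\begin{proof}
An element $\theta$ of this group is a line bundle $\cN$ with a nondegenerate quadratic form. It defines a section $\langle\theta\rangle\in\GW(X)$, and it acts on symplectic bundles by tensor product. We claim that $\iota(\theta\otimes E)=\langle\theta\rangle\iota(E)$.

By Lemma 4.3(iii), $\theta$ takes the trivial symplectic plane to a free symplectic plane. So it fixes the trivial torsor. Thus $E\mapsto\iota(\theta\otimes E)$, for $E$ on smooth $X$-schemes, is given by a map $X\times BSp_{2\ell}\to K(\KMW_2,2)$ that is null on $X\times\{*\}$. The space $BSp_{2\ell}$ is simply connected with $\pi_2=\KMW_2$, so such a map is determined by its effect on $\pi_2$. By H5 it equals $\beta\iota$ for some $\beta\in\GW(X)$. We may compute $\beta$ on a dense open set where $\theta=\langle x\rangle$. There the operation multiplies the symplectic form by $x$, so it is induced by conjugation by a similitude with multiplier $x$. On $SL_2\simeq\A^2\setminus0$ this conjugation multiplies one coordinate by $x^{\pm1}$, and so has degree $\langle x\rangle$. By H4, $\beta=\langle\theta\rangle$.

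On classes pushed forward from $Z$, the section $\langle\theta\rangle$ acts through its restriction to $Z$. As $\Pic(Z)=0$, this restriction is $\langle x\rangle$ for some $x\in A^\times$, and every $x$ occurs.
\end{proof}

Let $\cL=\spp_{2\ell}\otimes R$, a toroidal Lie algebra of nullity $b+3$. If an involution $\sigma$ of $\cL$ induces $\varphi$ on the centroid, then the fixed algebra $\cL^\sigma$ is a form over $X$, and $\cL=\cL^\sigma\otimes_AR$. We call $\sigma$ \emph{split} if $\cL^\sigma$ is split. For $\ell=1$ this just means that $\sigma$ fixes a nonzero nilpotent element.

The torsor $E_\Sigma$ becomes trivial on $T_2$, by Theorem 3.5(iii) in defect $0$. So it is given by some $\gamma_\Sigma\in Sp_{2\ell}(R)$ with $\gamma_\Sigma\,\varphi(\gamma_\Sigma)=1$. We obtain a split involution
\[ \sigma_\Sigma=\Ad(\gamma_\Sigma)\circ(1\otimes\varphi). \]

\begin{stmt}{Theorem 4.10}
Let $\ell\ge1$ and $b\ge0$.
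\begin{itemize}
\item[(i)] For subsets $\Sigma,\Sigma'\subset\F_2^{\,b}$ the following are equivalent:
\begin{itemize}
\item[(a)] $\sigma_\Sigma$ and $\sigma_{\Sigma'}$ are conjugate in $\Aut(\cL)$;
\item[(b)] their fixed algebras are isomorphic;
\item[(c)] $\Lp(\cL,\sigma_\Sigma)\cong\Lp(\cL,\sigma_{\Sigma'})$;
\item[(d)] an invertible affine transformation of $\F_2^{\,b}$ carries $\Sigma$ to $\Sigma'$.
\end{itemize}
\item[(ii)] Apart from at most two conjugacy classes, every split involution of $\cL$ that induces $\varphi$ is conjugate to some $\sigma_\Sigma$.
\item[(iii)] Every $\sigma_\Sigma$ is conjugate to $1\otimes\varphi$ by a holomorphic map $T_2(\C)\to Sp_{2\ell}(\C)$.
\end{itemize}
In particular, the $\sigma_\Sigma$ have at least $2^{\,2^b-b^2-b}$ pairwise non-isomorphic loop algebras.
\end{stmt}

\begin{proof}
Two involutions that induce $\varphi$ are conjugate if and only if their fixed algebras are isomorphic. Indeed, an isomorphism of fixed algebras is semilinear over an automorphism of $A$. Tensoring it with the lift from Lemma 4.3(i) gives an automorphism of $\cL$ that intertwines the involutions. The converse is clear.

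(i) We have just seen that (a) and (b) are equivalent. By Lemma 2.3 and Remark 2.4, (b) says that $E_\Sigma$ and $E_{\Sigma'}$ are related by $\Aut(X)$ and $H^1_{\text{\'et}}(X,\mu_2)$. By Lemmas 4.8 and 4.9 this is (d).

The $(-1)$-eigenspace of $\sigma=\sigma_\Sigma$ is $s\cL^\sigma$, so $\Lp(\cL,\sigma)=\cL^\sigma\otimes\C[(sy)^{\pm1}]$. Setting $u_{b+1}=sy$, this is the form attached to $\Sigma\times\{0\}\subset\F_2^{\,b+1}$. So (c) says that $\Sigma$ and $\Sigma'$ are affinely equivalent in $\F_2^{\,b+1}$. Such an equivalence restricts to an isomorphism of their affine spans, which extends to $\F_2^{\,b}$. Hence (c) and (d) are equivalent.

(ii) A split form comes from a $GSp_{2\ell}$-torsor, whose multiplier is a line bundle. If this bundle is trivial, the torsor comes from some $E_\Sigma$. Otherwise, by Lemma 4.3(ii), we may assume that it is the bundle $\cN$ of Lemma 4.7, which is nontrivial by 4.2. Apply H2 and Proposition 3.3 to $BGSp_{2\ell}\to B\Gm$. We saw in the proof of Lemma 4.9 that $x\in\Gm$ acts on $\pi_2$ by $\langle x\rangle$. So the torsors with multiplier $\cN$ form a quotient of $H^2(X,\KMW_2(\cN))$, and there are at most two.

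(iii) By Grauert's theorem it suffices to show that $E_\Sigma$ is topologically trivial. The class $\iota(E_\Sigma)$ vanishes on the $S$-stable open set $X\setminus Z$. By H2 and Proposition 3.3 the classifying map is null there, so $E_\Sigma$ is topologically trivial on $(X\setminus Z)(\C)$. Now $T_2(\C)$ retracts equivariantly onto its compact torus. On the compact torus, the homotopy
\[ (s,t_1,t_2,u)\mapsto(s,\ t_1e^{\tau\operatorname{Re}s},\ t_2e^{\tau\operatorname{Im}s},\ u),\qquad0\le\tau\le1, \]
commutes with $\varphi$, and at $\tau=1$ its image misses $t_1=t_2=1$. So the identity of $X(\C)$ is homotopic to a map into $(X\setminus Z)(\C)$.

The final count holds because the affine group of $\F_2^{\,b}$ has order at most $2^{b^2+b}$.
\end{proof}

\begin{stmt}{Corollary 4.11}
For every simple $\g$ there is an integer $m$ with the following property. For all $b$ there are automorphisms $\rho_\Sigma$ of $\g\otimes R_{b+3}$ of order $2m$, indexed by the subsets $\Sigma\subset\F_2^{\,b}$ and all inducing $\varphi$, such that $\rho_\Sigma$ and $\rho_{\Sigma'}$ are conjugate if and only if $\Sigma$ and $\Sigma'$ are affinely equivalent.
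\end{stmt}

\begin{proof}
For $\sll_2$ take $m=1$. Otherwise choose a simple root $\alpha$, with its homomorphism $SL_2\to\Aut(\g)$, and an odd integer $m$ larger than the height of the highest root. Let $\tau\in\Aut(\g)$ fix the Cartan subalgebra and $e_\alpha$, and multiply the other simple root vectors by $e^{2\pi i/m}$. Its fixed algebra is the Levi subalgebra of $\alpha$. Take $\ell=1$ and put $\rho_\Sigma=\tau\circ\Ad(\gamma_\Sigma)\circ(1\otimes\varphi)$. This is a product of commuting automorphisms of orders $m$ and $2$. The derived algebra of its fixed algebra is $(\sll_2\otimes R)^{\sigma_\Sigma}$. So conjugacy implies affine equivalence.

Conversely, if $\Sigma$ and $\Sigma'$ are equivalent, the proofs of Lemmas 4.8 and 4.9 show how to pass from $\gamma_\Sigma$ to $\gamma_{\Sigma'}$. One makes a monomial substitution in the $u_j$, conjugates by $\operatorname{diag}(x,1)$ with $x\in A^\times$, and changes the cocycle within its class by an element of $SL_2(R)$. Each step is induced by an automorphism of $\g\otimes R$ commuting with $\tau$. For the second step, evaluate the fundamental coweight of $\alpha$ at $x$.
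\end{proof}

\section*{\S5 Examples}

\begin{para}{Example 5.1}
Theorem 3.5(ii) can be made explicit on $X_a$. The calculation is of the kind done for tori over fields in [MP]. Let $x_a=1-[\mathcal O(-1)]$ on the factor $\PP^1$ in 4.2. Then $K_0(\PP^1\times X_{a-1})=K_0(X_{a-1})[x_a]/(x_a^2)$, and the generator of $K_0(T_{a-1})=\Z$ pushes forward to $2x_a$. By localization and induction,
\[ K_0(X_a)=\Z[x_1,\dots,x_a]/(x_i^2,\,2x_i). \]
This is the group ring of $\Pic(X_a)=\F_2^{\,a}$ modulo twice its augmentation ideal. A class of rank $N$ is therefore a subset of $\F_2^{\,a}$ whose size has the parity of $N$. Tensoring with a line bundle translates the subset, and duality fixes it. By Remark 2.4 and Lemma 4.3(ii), for $N>a$ \emph{the split forms of $\sll_N$ over $X_a$ correspond to the affine equivalence classes of subsets of $\F_2^{\,a}$ of size congruent to $N$ modulo $2$.} The answer does not depend on $b$.
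\end{para}

\begin{para}{Example 5.2}
For even $N$, the bound in Theorem 3.5 fails as soon as $r=N$. Let $p_j:X_N\to X_2$ be the projection that keeps $t_{2j-1}$ and $t_{2j}$. Take $\ell=1$ and put
\[ P_\Sigma=p_1^*E_\Sigma\oplus p_2^*E_{\{0\}}\oplus\dots\oplus p_{N/2}^*E_{\{0\}}. \]
An oriented bundle of rank $N$ has an Euler class in $H^N(X_N,\KMW_N)$. This class is multiplicative [F1, F2], and in rank $2$ it agrees with $\iota$ up to sign [AF2]. The subvarieties $p_j^{-1}(Z)$ meet transversally in the subvariety $Z$ of $X_N$. So the Euler class of $P_\Sigma$ is $\Sigma\in\F_2[V]$, up to the translations caused by a change of orientation.

The bundle $P_\Sigma$ is self-dual and has at most $2^N$ twists by line bundles. By Remark 2.4 and Lemma 4.8, the subsets $\Sigma'$ with $\sll(P_{\Sigma'})\cong\sll(P_\Sigma)$ lie in at most $2^N$ affine classes. Hence there are at least $2^{\,2^b-b^2-b-N}$ non-isomorphic split forms of $\sll_N$ over $X_N$.
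\end{para}

\begin{para}{Example 5.3}
We turn to real forms. Let
\[ A=\R[x_1,y_1,\dots,x_n,y_n]/(x_j^2+y_j^2-1) \]
and $X=\Spec A$. Then $X(\R)$ is the compact torus $\mathbb T^n$, and $A\otimes\C=R_n$. If $P$ is a projective $A$-module of rank $N$, then $P\otimes\C$ is free [Sw]. So $\sll(P)$ is a real form of $\sll_N\otimes R_n$.

We construct modules $P$ with the next lemma. It rests on the classical fact that $1-\langle-1\rangle$ is nilpotent over fields that are not formally real. The same principle underlies the comparisons of motivic and real homotopy theory in [B] and [ABEH].
\end{para}

\begin{stmt}{Lemma 5.4}
Let $k\ge3$ and let $f:\mathbb T^n\to S^{k-1}$ be continuous. For all large $e$ there is a morphism $X\to\A^k\setminus0$ whose restriction to real points is homotopic to $f$ followed by a map of degree $2^e$.
\end{stmt}

\begin{proof}
Approximate $f$ within distance $1$ by a polynomial map $g:X\to\A^k$. Put $W=g^{-1}(0)$, $U=X\setminus W$ and $Q=\A^k\setminus0$. Then $W$ has no real points. By the real Nullstellensatz, $-1$ is a sum of $2^j$ squares in the coordinate ring of $W$, for some $j$.

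Let $d$ be the pointed self-map of $Q$ with class $1-\langle-1\rangle\in GW(\R)$. On real points it has degree $2$. Over any residue field of $W$ the form $2^{j+1}\langle1\rangle$ is hyperbolic, so
\[ (1-\langle-1\rangle)^{j+1}=2^j(1-\langle-1\rangle)=0. \]
By H4, $d^{j+1}$ is null over these fields. By H3, it acts as zero on every term of the complex that computes $H^*_W(X,\pi_iQ)$, and hence on these groups.

We now extend over $X$, one stage at a time, along the Postnikov tower of the simply connected space $Q$. Suppose that $d^eg:U\to Q$ has been extended to $X$ at stage $i-1$. The obstruction at stage $i$ lies in $H^{i+1}_W(X,\pi_iQ)$, and it is natural for self-maps of $Q$. It therefore vanishes once we compose with $d^{j+1}$. For $i\ge n$ the obstruction group is zero. So, for some $e$ and hence for all larger $e$, the class of $d^eg$ extends to $X$. By H1 the extension is represented by a morphism. Taking real points is a functor on the $\A^1$-homotopy category [MV], and $U(\R)=X(\R)$, so this morphism is as required.
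\end{proof}

Fix $\ell\ge2$ and $n\ge3$. Let $q:\mathbb T^n\to S^n$ collapse the $(n-1)$-skeleton. Let $\alpha\in\pi_{n-1}(S^{2\ell-1})$ have odd order, and let $E\alpha\in\pi_n(S^{2\ell})$ be its suspension. Apply Lemma 5.4 to $E\alpha\circ q$, with $2^e\equiv1$ modulo the order of $\alpha$. A map of degree $2^e$ multiplies a suspension class by $2^e$. We thus get a unimodular row $A^{2\ell+1}\to A$ in the homotopy class $E\alpha\circ q$. Let $P_\alpha$ be its kernel.

\begin{stmt}{Theorem 5.5}
Let $\ell\ge2$ and $n\ge3$. For each $\alpha\in\pi_{n-1}(S^{2\ell-1})$ of odd order, $\sll(P_\alpha)$ is a real form of the toroidal Lie algebra $\sll_{2\ell}\otimes R_n$. If $\sll(P_\alpha)\cong\sll(P_\beta)$ as real Lie algebras, then $\beta=\pm\alpha$.
\end{stmt}

\begin{proof}
Only the second statement remains. The algebra $\sll(P_\alpha)$ defines a bundle of Lie algebras on $\mathbb T^n$. Its structure group $\Aut(\sll_{2\ell}(\R))$ has maximal compact subgroup $K=PO(2\ell)\times\Z/2$. Its classifying map is $\tau\circ E\alpha\circ q$, where $\tau:S^{2\ell}\to BSO(2\ell)\to BK$ classifies the tangent bundle. An isomorphism of real Lie algebras induces an automorphism of the centroid $A$. So it gives an isomorphism of bundles covering a homeomorphism $\psi$ of $\mathbb T^n$. By Hopf's theorem $q\psi$ is homotopic to $q$ followed by a map of degree $\pm1$.

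The attaching map of the top cell of $\mathbb T^n$ has null suspension. By the Puppe sequence, $q^*$ is injective from $\pi_n(BK)=\pi_n(BSO(2\ell))$ to the based homotopy classes of maps $\mathbb T^n\to BK$. Hence $\tau\circ E\beta$ and $\pm\tau\circ E\alpha$ lie in the same orbit of $\pi_0(K)$. The central factor $\Z/2$ acts trivially. A reflection reverses the orientation of the tangent bundle, which amounts to composing $\tau$ with the antipodal map of $S^{2\ell}$. That map has degree $-1$ and $E\alpha$ is a suspension, so a reflection changes the sign of $\tau\circ E\alpha$. Therefore $\tau\circ E\beta=\pm\tau\circ E\alpha$.

Under $\pi_n(BSO(2\ell))=\pi_{n-1}(SO(2\ell))$, the class $\tau\circ E\alpha$ becomes $\alpha$ followed by the clutching map $S^{2\ell-1}\to SO(2\ell)$ of the tangent bundle. The composite of this map with the projection $SO(2\ell)\to S^{2\ell-1}$ has degree $\pm\chi(S^{2\ell})=\pm2$. It is an equivalence at odd primes, so it is injective on elements of odd order. Hence $\beta=\pm\alpha$.
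\end{proof}

\end{document}
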